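\documentclass[12pt,reqno,a4paper]{amsart}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\newcommand{\R}{\mathbb R}
\newcommand{\vH}{\mathcal H}
\newcommand{\vM}{\mathcal M}
\newcommand{\vO}{\mathcal O}
\newcommand{\vP}{\mathcal P}
\newcommand{\vU}{\mathcal U}
\newcommand{\inp}[1]{\langle #1\rangle}
\newcommand{\tg}{\tilde\gamma}
\newcommand{\step}[1]{\par\medskip\noindent\textbf{#1}\enspace}
\DeclareMathOperator{\Int}{int}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}
\newtheorem{remarks}[thm]{Remarks}
\numberwithin{equation}{section}

\title[Structural stability for the eikonal equation]{Structural stability of global solutions to the eikonal equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

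\begin{document}

\begin{abstract}
Let $S$ be the distance to the origin for a $C^l$ metric of order zero on $\R^d$, $d\ge2$. For $l\ge3$ we prove that smoothness of $S$ is stable under perturbation of the metric if and only if the Hessian of the energy is uniformly positive. For $l=2$ this condition is necessary but not sufficient. We find the optimal range of H\"older and Lipschitz estimates for the dependence of $S$ on the metric. For metrics in normal coordinates we remove the convexity hypothesis of Cruz-Sampedro and Skibsted and obtain linear bounds for all derivatives up to order $l$.
\end{abstract}

\maketitle

\section{Introduction and results}

For a Riemannian metric $G$ on $\R^d$, $d\ge2$, the distance $S(x)$ from $0$ to $x$ is the maximal solution to the eikonal equation
\[
\nabla S\,G^{-1}\nabla S=1,\qquad S(0)=0 .
\]
Its use in scattering theory \cite{ACH,IS,Sk} requires that it be smooth off the origin, with control of the derivatives at infinity. We ask when these properties survive a small perturbation of $G$ that does not decay at infinity.

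Barles \cite{Ba} treated perturbations of the Euclidean metric. Cruz-Sampedro and Skibsted \cite{CS} introduced a class $\vU$ of metrics for which $S$ is smooth. They proved stability at the metrics that are written in normal coordinates and satisfy a convexity condition, with errors of order $\epsilon$, $\epsilon^{3/4}$ and $\epsilon^{1/2}$ for $S$, $\nabla S$ and $\nabla^2S$. They left four questions open:
\begin{enumerate}[1)]
\item Is all of $\vU$ stable, that is, is $\vU$ open?
\item Can at least the convexity condition be dropped?
\item Can the errors be made linear in $\epsilon$, as they are in \cite{Ba}?
\item Does $S$ obey symbol bounds for every metric in $\vU$?
\end{enumerate}
We answer all four. The class $\vU$ is open if at least three derivatives of the metric are controlled, and it is then exactly the set of stable metrics. It is not open if only two derivatives are controlled. The second and third answers are yes, and the fourth is no.

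\subsection{Conditions and main results}

For a function $G$ from $\R^d$ to the real symmetric $d\times d$ matrices put
\[
\|G\|_j=\max_{|\alpha|\le j}\,\sup_x\,\inp x^{|\alpha|}|\partial^\alpha G(x)|,\qquad \inp x=(1+|x|^2)^{1/2}.
\]
For $l\ge2$ the set $\vM^l$ of \emph{metrics of order zero} consists of all $G\in C^l$ with $\|G\|_l<\infty$ and $G\ge aI$ for some $a>0$. It carries the topology of $\|\cdot\|_l$. The energy of a path is $E(y)=\int_0^1\dot yG(y)\dot y\,ds$, and $S(x)^2=S_G(x)^2$ is the least energy of a path from $0$ to $x$. Let $\vH=H^1_0(0,1)^d$, with $\|h\|^2=\int_0^1|\dot h|^2ds$, and let
\[
Q_\gamma(h)=\tfrac12\partial_t^2E(\gamma+th)\big|_{t=0}.
\]

\begin{defn}
\begin{enumerate}[1)]
\item $\vP^l$ is the set of $G\in\vM^l$ for which $S$ is differentiable on $\R^d\setminus\{0\}$.
\item $\vU^l$ is the set of $G\in\vM^l$ such that each $x$ is joined to $0$ by exactly one geodesic $\gamma_x$, $\gamma_x(0)=0$, $\gamma_x(1)=x$, and for some $c>0$
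\begin{equation}\label{pos}
Q_{\gamma_x}(h)\ge c\|h\|^2\quad\text{for all }x\in\R^d,\ h\in\vH.
\end{equation}
\item $\vO_1^l$ is the set of $G\in\vM^l$ with $G(x)x=x$ for all $x$.
\end{enumerate}
\end{defn}

The last two classes come from \cite{CS}. We measure solutions in the norms
\[
[f]_k=\max_{|\alpha|\le k}\,\sup_{x\ne0}\,|x|^{|\alpha|-1}|\partial^\alpha f(x)|,
\]
and we mark objects belonging to a second metric $\tilde G$ with a tilde.

The main result of \cite{CS}, Theorem 1.4 there, concerns those $G\in\vO_1^l$ for which $G+\frac12x\cdot\nabla G\ge\bar c\,G$ on $\{x\}^\perp$ for some $\bar c>0$. It says that if $\epsilon=\|\tilde G-G\|_l$ is small, then $\tilde G\in\vU^l$ and
\begin{equation}\label{old}
[\tilde S-S]_0\le C\epsilon,\qquad[\tilde S-S]_1\le C\epsilon^{3/4},\qquad[\tilde S-S]_2\le C\epsilon^{1/2}.
\end{equation}
Finer bounds for decaying perturbations of the Euclidean metric were later obtained by Ito and Skibsted \cite{IS}.

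For $G\in\vP^l$ the geodesic $\gamma_x$ is unique and is $C^{l-1}$ in $x$, and $S$ is $C^l$ off the origin; see Lemma \ref{lem:inj}. The following number governs our estimates.

\begin{defn}
The \emph{regularity index} $\rho(G)\in(0,\infty]$ of $G\in\vP^l$ is the supremum of the $\sigma>0$ for which there is a constant $C_\sigma$ with
\begin{equation}\label{exp}
|D_x\gamma_x(s)|\le C_\sigma\, s^{1-1/\sigma}\quad\text{for all }x\in\R^d,\ 0<s\le1 .
\end{equation}
\end{defn}

\begin{prop}\label{prop}
Let $G\in\vP^l$, $l\ge2$.
\begin{enumerate}[i)]
\item $G\in\vU^l$ if and only if $\rho(G)>2$.
\item If $2<\sigma<\rho(G)$, then for $|\alpha|\le l$ and $|x|\ge1$
\[
|\partial^\alpha S(x)|\le C|x|^{-\min(|\alpha|-1,\ |\alpha|(1-1/\sigma))}.
\]
\end{enumerate}
\end{prop}

The bound of \cite[Proposition 1.2]{CS} corresponds to $\sigma=2$. Our first main result identifies the stable metrics.

\begin{thm}\label{thm:A}
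\begin{enumerate}[i)]
\item For $l\ge2$ we have $\Int\vP^l\subseteq\vU^l$. For $l\ge3$
\[
\Int\vP^l=\vU^l ,
\]
and in particular $\vU^l$ is open.
\item Let $l\ge3$ and $G\in\vU^l$. Suppose the integer $k\ge0$ and $\theta\in[0,1]$ satisfy
\begin{equation}\label{range}
k+\theta\le l,\qquad k+\theta<\rho(G).
\end{equation}
Then there are $\epsilon_0,C>0$ such that every $\tilde G\in\vM^l$ with $\|\tilde G-G\|_2\le\epsilon_0$ and $\|\tilde G-G\|_k\le1$ lies in $\vU^l$ and obeys
\begin{equation}\label{holder}
[\tilde S-S]_k\le C\|\tilde G-G\|_k^\theta .
\end{equation}
\end{enumerate}
\end{thm}

Since $\rho(G)>2$, the dependence of $S$ and $\nabla S$ on the metric is always Lipschitz, and that of $\nabla^2S$ is always H\"older.

For $G\in\vO_1^l$ we have $S=|x|$, $\gamma_x(s)=sx$ and $\rho(G)=\infty$. For these metrics our second main result also covers $l=2$ and derivatives of top order.

\begin{thm}\label{thm:B}
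Let $l\ge2$ and $G\in\vO_1^l$. There is $\epsilon_0>0$, depending only on $d$, $a$ and $\|G\|_2$, such that every $\tilde G\in\vM^l$ with $\|\tilde G-G\|_2\le\epsilon_0$ lies in $\vU^l$. If in addition $0\le k\le l$ and $k\|\tilde G-G\|_2\le\epsilon_0$, then
\begin{equation}\label{linear}
\big[\tilde S-|x|\big]_k\le C\|\tilde G-G\|_k .
\end{equation}
Here $C$ depends only on $d,k,a$ and on upper bounds for $\|G\|_{\max(k,2)}$ and $\|\tilde G\|_k$.
\end{thm}

None of the restrictions $l\geq3$, \eqref{range} and $k\|\tilde G-G\|_2\le\epsilon_0$ can be removed.

\begin{thm}\label{thm:C}
\begin{enumerate}[i)]
\item For each $\rho\in(2,\infty)$ there is a conformally Euclidean $G\in\bigcap_l\vU^l$ with $\rho(G)=\rho$ and $\|G-I\|_j\le C_j/\rho$ for all $j$, where $C_j$ is independent of $\rho$, such that:
\begin{enumerate}[a)]
\item for each integer $k\ge\rho$, the function $|x|^{k(1-1/\rho)}\partial_2^kS$ is unbounded on $\{|x|\ge1\}$;
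\item if $k+\theta\ge\rho$, then for every $l\ge k$ the bound \eqref{holder} fails on every neighbourhood of $G$ in $\vM^l$.
\end{enumerate}
\item For each $l\ge2$ there are smooth metrics $G\in\vU^l$ and $G_n\in\vM^l$, with $\|G_n-G\|_j\to0$ for every $j$, such that:
\begin{enumerate}[a)]
\item if $l=2$, then $G_n\notin\vP^2$, so $\vU^2$ is not open;
\item if $l\ge3$, then $\rho(G)>l+1$ and $G_n\in\vU^l$, but $[S_{G_n}-S_G]_l\not\to0$.
\end{enumerate}
\end{enumerate}
\end{thm}

\begin{remarks}
\begin{enumerate}[1)]
\item Theorem \ref{thm:B} replaces all powers in \eqref{old} by $\epsilon$, without convexity. The metrics $(1+\epsilon)G$ show that the linear rate is best possible.
\item Theorem \ref{thm:C} i) with $\rho=k$ shows that the threshold $\epsilon_0/k$ has the correct order in $k$. So smallness of two derivatives of the perturbation does not give symbol bounds of all orders. This possibility was raised in \cite[after Proposition 3.1]{Sk}; see also Remark \ref{rem:all}.
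\item For $l=2$ we do not obtain an intrinsic description of $\Int\vP^2$. We show that it contains $\vO_1^2$ and $\vU^3$, and that it is a proper subset of $\vU^2$.
\item Several ideas are borrowed. We use Klingenberg's argument for the nearest cut point \cite{Kl}, a Hessian bound of the type found by Green \cite{Gr}, the IMS localization formula \cite{CFKS}, and the hole-filling device of elliptic regularity theory. Conformal perturbations were used by Ruggiero \cite{Ru} to identify the $C^2$ interior of the metrics without conjugate points on a compact manifold; Theorem \ref{thm:A} i) is a statement of the same kind. The condition $k+\theta<\rho(G)$ is analogous to the gap condition for normally hyperbolic manifolds \cite{HPS}.
\end{enumerate}
\end{remarks}

Section \ref{sec:min} collects facts about minimizers, and Section \ref{sec:prop} proves Proposition \ref{prop}. The two parts of Theorem \ref{thm:A} are proved in Sections \ref{sec:Ai} and \ref{sec:Aii}, and Theorem \ref{thm:B} in Section \ref{sec:B}. Section \ref{sec:ex} contains the examples that prove Theorem \ref{thm:C}.

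\section{The minimization problem}\label{sec:min}

Let $G\in\vM^l$, $l\ge2$, and write $A=G^{-1}$ and $F=S^2/2$. Unless otherwise indicated, the constants $c,C>0$ of this section depend only on $d$, $a$ and an upper bound for $\|G\|_2$. For a $k$-linear form $T$ we write $T[v^k]=T[v,\dots,v]$.

By \cite[Lemma 2.1]{CS}, every $x$ is the endpoint of a minimizer $\gamma$, and every minimizer is a geodesic with
\begin{equation}\label{size}
\dot\gamma G(\gamma)\dot\gamma=S(x)^2,\qquad c|x|\le|\dot\gamma(s)|\le C|x|,\qquad cs|x|\le|\gamma(s)|\le Cs|x|.
\end{equation}
For $0<t\le1$ the path $s\mapsto\gamma(ts)$ is again a minimizer, with final velocity $t\dot\gamma(t)$.

For $h\in H^1$ with $h(0)=0$ we have Hardy's inequality $\int_0^1|h|^2s^{-2}ds\le4\|h\|^2$, and $Q_\gamma(h)=\int_0^1q_\gamma(s)(h/s,\dot h)\,ds$, where
\[
q_\gamma(s)(z,w)=wGw+2s\,w(\nabla G[z])\dot\gamma+\tfrac12s^2\dot\gamma(\nabla^2G[z^2])\dot\gamma .
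\]
By \eqref{size} this quadratic form on $\R^{2d}$ obeys $|q_\gamma(s)|\le C$, and
\begin{equation}\label{garding}
Q_\gamma(h)\ge\frac a2\|h\|^2-C\int_0^1\frac{|x|^2}{\inp{sx}^2}|h|^2ds\ge\frac a2\|h\|^2-C\int_0^1\frac{|h|^2}{s^2}ds .
\end{equation}
We denote the associated symmetric bilinear form by $Q_\gamma(\cdot,\cdot)$. For a scalar Lipschitz function $\phi$, expanding both sides gives
\begin{equation}\label{ims}
Q_\gamma(\phi h)=Q_\gamma(h,\phi^2h)+\int_0^1\dot\phi^2\,hGh\,ds .
\end{equation}

A Jacobi field $J$ is a solution of the Euler--Lagrange equation of $Q_\gamma$. With $\pi=G\dot J+(\nabla G[J])\dot\gamma$, the pair $(J,\pi)$ solves a linear first order system, and $Q_\gamma(J,h)=\pi(1)\cdot h(1)$ when $h(0)=0$. The exponential map at $0$, denoted $\exp$, is of class $C^{l-1}$. The Jacobi fields along $\exp(sv)$ with $J(0)=0$ are the fields $\partial_t\exp(s(v+tw))|_{t=0}$.

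\begin{lemma}\label{lem:super}
Let $\gamma$ be a minimizer ending at $x\ne0$, and let $\xi=G(x)\dot\gamma(1)$. For some $c\in(0,1/2]$
\begin{equation}\label{semi}
F(x+y)\le F(x)+\xi\cdot y+C|y|^2\quad\text{for }|y|\le c|x| .
\end{equation}
Suppose $F_*\in C^2$ and $0<\delta\le1$ are such that $|\nabla^2F_*|\le C_*$ and $|F-F_*|\le C_*\delta^2|x|^2$ on the ball of radius $|x|/2$ about $x$. Then $|\xi-\nabla F_*(x)|\le C(1+C_*)\delta|x|$.
\end{lemma}

\begin{proof}
For $t\in[0,1]$ and small $c$, the paths $\gamma(s)+tsy$ obey the inequalities in \eqref{size} with other constants. So the second $t$-derivative of their energy is $O(|y|^2)$. The first derivative at $t=0$ is $2\xi\cdot y$, and \eqref{semi} follows. Consequently
\[
(\nabla F_*(x)-\xi)\cdot y\le2C_*\delta^2|x|^2+(C+C_*)|y|^2 .
\]
Now take the supremum over $|y|=c\delta|x|$.
\end{proof}

Let $R$ be the supremum of the $r$ such that every $x$ with $S(x)<r$ has a unique minimizer $\gamma_x$. Since $\exp$ is injective near $0$, we have $R>0$. Put
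\[
\Omega=\{S<R\},\qquad V=\{v:vG(0)v<R^2\}.
\]
The next lemma is classical for smooth metrics. We prove it because we need $l=2$.

\begin{lemma}\label{lem:inj}
\begin{enumerate}[i)]
\item The map $\exp:V\to\Omega$ is a $C^{l-1}$ diffeomorphism, $\gamma_x(s)=\exp(s\exp^{-1}x)$, and $F\in C^l(\Omega)$. With $Y=A\nabla F$ we have on $\Omega$
\begin{equation}\label{flow}
s\dot\gamma_x(s)=Y(\gamma_x(s)),\qquad\nabla FA\nabla F=2F .
\end{equation}
\item $G\in\vP^l$ if and only if $R=\infty$. In this case every geodesic from $0$ is minimizing.
\item If $R<\infty$, then either some minimizer of length $R$ carries a nonzero Jacobi field in $\vH$, or two minimizers of length $R$ reach the same point with opposite velocities.
\end{enumerate}
\end{lemma}

\begin{proof}
\step{Re i).} Limits of minimizers are minimizers. Hence $L(x)=\dot\gamma_x(0)$ defines a continuous injection $\Omega\to V$ whose range is closed in $V$. The range is open by invariance of domain. So $L$ is a bijection with inverse $\exp$.

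Let $v\in V$ and let $J\in\vH$ be a Jacobi field along $\exp(sv)$. This geodesic minimizes on a slightly longer interval. The extension of $J$ by zero is a null vector of the nonnegative second variation on that interval. It is therefore a Jacobi field, and so $J=0$. Thus $L\in C^{l-1}$. The first variation formula gives $\nabla F(x)=G(x)\dot\gamma_x(1)$, which is of class $C^{l-1}$, and \eqref{flow} follows.

\step{Re ii).} If $F$ is differentiable at $x\ne0$, then \eqref{semi} forces $\xi=\nabla F(x)$, and so the minimizer is unique. The rest follows from i).

\step{Re iii).} There are points $x_n$ with $S(x_n)\to R$, each having two minimizers. Along a subsequence $x_n\to x$, and the initial velocities converge to $v_1$ and $v_2$. Suppose the first alternative fails. Then $\exp$ has local inverses $L_i$ with $L_i(x)=v_i$, and hence $v_1\ne v_2$. The gradient of $\frac12L_iG(0)L_i$ at $x$ is the final momentum $\xi_i$ of the corresponding minimizer, and $\xi_iA(x)\xi_i=R^2$.

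If $\xi_1\ne-\xi_2$, then $w=-A(x)(\xi_1+\xi_2)$ satisfies $\xi_i\cdot w<0$ for $i=1,2$. For small $t>0$ the two distinct vectors $L_i(x+tw)$ then lie in $V$, contrary to i).
\end{proof}

In particular, $\vU^l$ is the set of $G\in\vP^l$ satisfying \eqref{pos}.

For $x\in\Omega$ write $Q_x=Q_{\gamma_x}$, $q_x=q_{\gamma_x}$ and $\Phi_x(s)=D_x\gamma_x(s)$. Then $J=\Phi_xv$ is the Jacobi field with $J(0)=0$ and $J(1)=v$. By \eqref{flow}, the map $x\mapsto\gamma_x(s)$ is the flow of $Y$ at time $\ln s$. Therefore
\begin{equation}\label{cocycle}
s\dot\Phi_x=DY(\gamma_x)\Phi_x,\quad\Phi_x(st)=\Phi_{\gamma_x(t)}(s)\Phi_x(t),\quad\Phi_x(s)Y(x)=Y(\gamma_x(s)).
\end{equation}
Lemma \ref{lem:inj} i) also gives
\begin{equation}\label{local}
\Phi_x(s)=O(s)\quad\text{locally uniformly in }x\in\Omega .
\end{equation}

\begin{lemma}\label{lem:hess}
Let $G\in\vP^2$ and $J=\Phi_xv$. Then
\begin{equation}\label{minform}
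\nabla^2F(x)[v^2]=Q_x(J)=\min\{Q_x(h):h(0)=0,\ h(1)=v\}.
\end{equation}
Moreover $|\nabla^2F|+|DY|\le C$, and hence $|\dot J|\le C|J|/s$.
\end{lemma}

\begin{proof}
Differentiating $\nabla F(x)=G(x)\dot\gamma_x(1)$ gives $\pi(1)=\nabla^2F(x)v$, which proves the first equality. The second holds because $Q_x(J+h)=Q_x(J)+Q_x(h)\ge Q_x(J)$ for $h\in\vH$. The choice $h=sv$ bounds $\nabla^2F$ from above.

For the lower bound, extend $\gamma_x$ and consider the minimizer $s\mapsto\gamma_x(2s)$. Test its second variation with the field equal to $J(2s)$ on $[0,\frac12]$ and to $2(1-s)v$ on $[\frac12,1]$. This gives $0\le2Q_x(J)+C|v|^2$. Since $|\nabla F|\le C|x|$, the bound on $DY$ follows.
\end{proof}

When two metrics are compared, we write
\[
u=\tilde F-F,\qquad B=\tilde A-A,\qquad\eta_j=\|\tilde G-G\|_j .
\]
We may assume $\eta_0>0$. For small $\eta_0$, comparing energies gives
\begin{equation}\label{zero}
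|u(x)|\le C\eta_0|x|^2 .
\end{equation}
Suppose that $|\nabla^jF|+|\nabla^j\tilde F|\le C'|x|^{2-j}$ for $j\le k$. Then the formula $\tilde S-S=2u/(\tilde S+S)$ shows, with $C$ depending also on $C'$ and $k$, that
\begin{equation}\label{FtoS}
[\tilde S-S]_k\le C\max_{j\le k}\,\sup_{x\ne0}|x|^{j-2}|\nabla^ju(x)| .
\end{equation}

\section{Proof of Proposition \ref{prop}}\label{sec:prop}

We call a field $h$ along $\gamma$ \emph{normal} if $hG(\gamma)\dot\gamma=0$. Part i) of the proposition is contained in the following lemma.

\begin{lemma}\label{lem:equiv}
For $G\in\vP^2$ the following are equivalent:
\begin{enumerate}[a)]
\item $G\in\vU^2$.
\item For some $c>0$, \eqref{pos} holds for all $x\ne0$ and all normal $h\in\vH$.
\item \eqref{exp} holds for some $\sigma>2$.
\end{enumerate}
In c), the numbers $\sigma$ and $C_\sigma$ can be chosen to depend only on $d$, $a$, $c$ and an upper bound for $\|G\|_2$.
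\end{lemma}

\begin{proof}
Clearly a) implies b).

Assume b), and let $x\ne0$ and $J=\Phi_xv$. If $v$ is parallel to $Y(x)$, then $|J|\le Cs|v|$ by \eqref{cocycle}. So we may assume $vG(x)Y(x)=v\cdot\nabla F(x)=0$. Differentiating $F(\gamma_x(s))=s^2F(x)$ in the direction $v$ shows that $J$ is normal. Put
\[
m(t)=\int_0^t|J|^2s^{-2}ds ,
\]
which is finite by \eqref{local}. Let $\phi$ be $1$ on $[0,t/2]$, $0$ on $[t,1]$, and affine in between. Hardy's inequality, b) and \eqref{ims} give
\[
\tfrac c4\,m(t/2)\le Q_x(\phi J)=\int_0^1\dot\phi^2JGJ\,ds\le C\big(m(t)-m(t/2)\big).
\]
Hence $m(t/2)\le2^{-2\delta}m(t)$ for some $\delta\in(0,\frac12)$, and also $m(1)\le C(m(1)-m(\frac12))$. By Lemma \ref{lem:hess}, $|J(s)|$ is comparable to $|J(t)|$ for $s\in[t/2,t]$. Thus $m(1)\le C|v|^2$ and
\[
|J(t)|^2\le Ct\,m(t)\le Ct^{1+2\delta}|v|^2 .
\]
This is c).

Assume c). By \eqref{flow}, every $C^1$ path $y$ satisfies
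\[
\dot yG\dot y-\tfrac d{ds}\big(2F(y)/s\big)=\big(\dot y-Y(y)/s\big)G\big(\dot y-Y(y)/s\big).
\]
Take $y=\gamma_x+th$ with $h\in C_c^\infty(0,1)^d$, integrate, and compare the terms of order $t^2$. We obtain
\[
Q_x(h)=\int_0^1fGf\,ds,\qquad f=\dot h-s^{-1}DY(\gamma_x)h .
\]
Variation of constants gives $h(s)=-\int_s^1\Phi_{\gamma_x(t)}(s/t)f(t)\,dt$. With $f$ extended by zero, this yields
\[
|h(s)|/s\le C_\sigma\int_1^\infty\tau^{1/\sigma-1}|f(s\tau)|\,d\tau .
\]
Since $\int_1^\infty\tau^{1/\sigma-3/2}d\tau<\infty$, Minkowski's inequality gives $\|h/s\|_{L^2}\le C\|f\|_{L^2}$. Hence $\|h\|^2\le C\|f\|_{L^2}^2\le CQ_x(h)$, and a) follows by density.
\end{proof}

Next we differentiate the eikonal equation along geodesics. We state the result in a form that also serves in Section \ref{sec:B}.

\begin{lemma}\label{lem:transport}
Let $G\in\vM^l$, and let $W(x,p)$ be a polynomial of degree two in $p$ with $C^l$ coefficients. Suppose $U\in C^l(\Omega)$ satisfies
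\[
W(x,\nabla U)=U,\qquad W_p(x,\nabla U)=Y .
\]
Put $M=\nabla^2U$, and let a prime denote $s\frac d{ds}$ along $\gamma_x$, $x\in\Omega$. Then
\begin{equation}\label{riccati}
(\nabla U)'=\nabla U-W_x,\qquad M'=M-W_{xx}-W_{xp}M-MW_{px}-MW_{pp}M .
\end{equation}
For $3\le k\le l$ and $J=\Phi_xv$ we have
\begin{equation}\label{rep}
\nabla^kU(x)[v^k]=-\int_0^1s^{-2}Z_k(\gamma_x(s))[J(s)^k]\,ds .
\end{equation}
Here $Z_k$ is $(\nabla_x^kW)(x,\nabla U)$ plus a universal linear combination of contractions of
\begin{equation}\label{terms}
\begin{gathered}
(\nabla_x^i\nabla_p^nW)(x,\nabla U)\otimes\nabla^{j_1}U\otimes\dots\otimes\nabla^{j_n}U;\\
n\in\{1,2\},\qquad2\le j_\nu\le k-1,\qquad i+\textstyle\sum_\nu(j_\nu-1)=k .
\end{gathered}
\end{equation}
\end{lemma}

\begin{proof}
Differentiating the equation once and twice gives \eqref{riccati}. For $k\ge3$ put $T=\nabla^kU$ and differentiate $k$ times in a constant direction $v$. Since $DY=W_{px}+W_{pp}M$, the result is
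\[
(Y\cdot\nabla T)[v^k]+kT[DYv,v^{k-1}]+Z_k[v^k]=T[v^k].
\]
By \eqref{cocycle} this means $\frac d{ds}(s^{-1}T[J^k])=-s^{-2}Z_k[J^k]$. The boundary term at $s=0$ vanishes by \eqref{local}, and we obtain \eqref{rep}.

The $l$th differentiation needs justification. Each component $w$ of $\nabla^{l-1}U$ is $C^1$ and solves an equation $Y\cdot\nabla w=g$ with $g\in C^1$. Differentiate the identity
\[
w(\gamma_x(s))=w(x)-\int_s^1g(\gamma_x(t))\,\frac{dt}t
\]
in $x$ and use \eqref{cocycle}. We find that $\nabla w$ is differentiable along $\gamma_x$, with $(\nabla w)'=\nabla g-DY^T\nabla w$. This agrees with the formal computation.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop} ii)]
By increasing $\sigma$ we may assume that it is not an integer. Put $\kappa_j=\max(0,j/\sigma-1)$. We claim that
\begin{equation}\label{Fbound}
|\nabla^kF(x)|\le C\inp x^{2-k+\kappa_k}\quad\text{for }2\le k\le l,
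\end{equation}
where $C$ depends only on $d,k,a,\sigma,C_\sigma$ and an upper bound for $\|G\|_k$.

The case $k=2$ is Lemma \ref{lem:hess}. For $k\ge3$ we use induction and Lemma \ref{lem:transport} with $U=F$ and $W=\frac12pAp$. At $p=\nabla F$ we have $|\nabla_x^i\nabla_p^nW|\le C\inp x^{2-n-i}$. Hence $|Z_k|\le C\inp x^{2-k+\kappa}$, where $\kappa$ is the largest sum $\sum_\nu\kappa_{j_\nu}$ arising from \eqref{terms}. Therefore
\[
|\nabla^kF(x)|\le C\int_0^1s^{k-2-k/\sigma}\inp{sx}^{2-k+\kappa}ds .
\]
If $k<\sigma$, then $\kappa=0$, and the inequality $\inp{sx}\ge s\inp x$ gives \eqref{Fbound}.

If $k>\sigma$, then $\kappa<\kappa_k$. Indeed, a sum with at most one positive term is at most $\kappa_{k-1}$, and a sum with two is at most $(k+2)/\sigma-2<\kappa_k$. The integral is bounded for $|x|\le1$. For $|x|\ge1$ it is at most
\[
|x|^{2-k+\kappa_k}\int_0^\infty t^{k-2-k/\sigma}\inp t^{2-k+\kappa}dt,
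\]
and the last integral converges. This proves \eqref{Fbound}.

Since $\kappa_i+\kappa_j\le\kappa_{i+j}$, the chain rule applied to $S=\sqrt{2F}$ gives $|\nabla^kS|\le C|x|^{1-k+\kappa_k}$ for $|x|\ge1$.
\end{proof}

\section{Proof of Theorem \ref{thm:A} i)}\label{sec:Ai}

\subsection{Positivity implies stability}\label{sub:open}

Let $G\in\vP^3$, and let $\tg$ be a minimizer for $\tilde G\in\vM^2$ ending at $x\ne0$. Put
\[
\delta(s)=\frac{|\tg(s)-\gamma_x(s)|+s|\dot{\tg}(s)-\dot\gamma_x(s)|}{s|x|}.
\]
Then
\begin{equation}\label{qdiff}
|\tilde q_{\tg}(s)-q_x(s)|\le C\min\Big(1,\ \delta(s)+\sum_{j\le2}|\tg(s)|^j\,\big|\nabla^j(\tilde G-G)(\tg(s))\big|\Big).
\end{equation}
For small $\delta(s)$ this follows from \eqref{size} and the mean value theorem, and otherwise from the boundedness of both forms. This is where the third derivatives of $G$ enter.

\begin{lemma}\label{lem:open}
Let $G\in\vU^3$. There are $\epsilon_0,\tilde c>0$ such that every $\tilde G\in\vM^2$ with $\eta_2\le\epsilon_0$ lies in $\vU^2$, with the constant $\tilde c$ in \eqref{pos}.
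\end{lemma}

\begin{proof}
Let $c$ be the constant in \eqref{pos} for $G$, and let $\tg$ be any minimizer for $\tilde G$ ending at some $x\ne0$.

\step{Step I.} Apply Lemma \ref{lem:super} to $\tilde G$, with $F_*=F$, at each point of $\tg$. By \eqref{zero} and Lemma \ref{lem:hess} we obtain
\begin{equation}\label{pseudo}
|s\dot{\tg}(s)-Y(\tg(s))|\le C\sqrt{\eta_0}\,s|x| .
\end{equation}
Fix $t\in(0,1)$. Since $Y$ is Lipschitz and $\tg(1)=\gamma_x(1)$, Gronwall's inequality gives $\delta(s)\le C_t\sqrt{\eta_0}$ on $[t,1]$. By \eqref{qdiff},
\begin{equation}\label{qclose}
|\tilde q_{\tg}(s)-q_x(s)|\le C_t\sqrt{\eta_2}\quad\text{for }t\le s\le1 .
\end{equation}
So if $\eta_2$ is small, depending on $t$, then
\begin{equation}\label{locpos}
\tilde Q_{\tg}(h)\ge\frac c8\int_0^1\frac{|h|^2}{s^2}ds
\end{equation}
for all $h\in\vH$ supported in $[t,1]$. We apply this to the minimizers $s\mapsto\tg(t's)$. Both sides scale in the same way, so \eqref{locpos} holds for $h\in\vH$ supported in any interval $[tt',t']$ with $0<t'\le1$.

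\step{Step II.} Write $t=e^{-2T}$. Let $\phi(\tau)=\cos(\pi\tau/2)$ for $|\tau|\le1$ and $\phi=0$ otherwise, and put $\phi_j(s)=\phi(j+T^{-1}\ln s)$ for $j\ge0$. On $(0,1]$ we have $\sum\phi_j^2=1$ and $\sum\dot\phi_j^2\le C(Ts)^{-2}$. For $h\in C_c^\infty(0,1)^d$, \eqref{ims} and \eqref{locpos} give
\[
\tilde Q_{\tg}(h)=\sum_j\tilde Q_{\tg}(\phi_jh)-\int_0^1\sum_j\dot\phi_j^2\,h\tilde Gh\,ds\ge\Big(\frac c8-\frac C{T^2}\Big)\int_0^1\frac{|h|^2}{s^2}ds .
\]
Fix $T$ with $C/T^2\le c/16$, and then choose $\epsilon_0$ as in Step I. Together with \eqref{garding} this yields $\tilde Q_{\tg}(h)\ge\tilde c\|h\|^2$ on $\vH$, for every minimizer $\tg$.

\step{Step III.} Step II excludes the first alternative of Lemma \ref{lem:inj} iii). For small $\epsilon_0$, \eqref{pseudo} at $s=1$ excludes the second, since $|Y(x)|$ is comparable to $|x|$. Hence $\tilde R=\infty$ and $\tilde G\in\vU^2$.
\end{proof}

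It follows that $\vU^l\subseteq\Int\vP^l$ for $l\ge3$.

\subsection{Stability implies positivity}

Let $l\ge2$ and $G\in\Int\vP^l$. Fix $x\ne0$, and let $\Gamma:\R\to\R^d$ be the unit speed geodesic with $\gamma_x(s)=\Gamma(sS(x))$. All constants below are independent of $x$.

We construct a scalar function $\psi$ with $\|\psi\|_l\le C$ such that, at each point $y=\Gamma(t)$ with $t\ge0$,
\begin{equation}\label{psi}
\psi=0,\qquad\nabla\psi=0,\qquad\nabla^2\psi[h^2]\ge c\inp y^{-2}|h|^2\quad\text{if }hG\dot\Gamma=0 .
\end{equation}
Since $\Gamma$ minimizes on $[0,\infty)$, the distance $|\Gamma(t)-\Gamma(t')|$ is comparable to $|t-t'|$ for $t,t'\ge0$. The geodesic equation gives $|\Gamma^{(i)}|\le C\inp\Gamma^{1-i}$ for $1\le i\le l$.

For a small fixed $\delta>0$, take a partition of unity $\{\chi_j\}$ subordinate to balls $U_j$ with centres $y_j$ and radii $\delta\inp{y_j}$. We require bounded overlap and $|\partial^\alpha\chi_j|\le C_\alpha\inp{y_j}^{-|\alpha|}$. Consider the indices $j$ for which $U_j$ contains a point $\Gamma(t_j)$ with $t_j\ge0$. For a large $C_1$ independent of $\delta$, the interval
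\[
I_j=\{t:|t-t_j|\le C_1\delta\inp{y_j}\}
\]
contains every $t\ge0$ with $\Gamma(t)\in U_j$. On $I_j$ we have $|\dot\Gamma-\dot\Gamma(t_j)|\le CC_1\delta$. So if $C_1$ is large and then $\delta$ is small, the equation $\dot\Gamma(t_j)\cdot(y-\Gamma(\tau))=0$ has a unique solution $\tau_j(y)\in I_j$ for each $y\in U_j$. It obeys $|\nabla^i\tau_j|\le C\inp{y_j}^{1-i}$ for $1\le i\le l$. Summing over these indices, put
\[
\psi(y)=\sum_j\chi_j(y)\inp{y_j}^{-2}\,|y-\Gamma(\tau_j(y))|^2 .
\]
Then $\|\psi\|_l\le C$. On the ray we have $\tau_j(\Gamma(t))=t$, so there $\psi$ and $\nabla\psi$ vanish and
\[
\nabla^2\psi[h^2]=2\sum_j\chi_j\inp{y_j}^{-2}\,|h-(\nabla\tau_j\cdot h)\dot\Gamma|^2 .
\]
This gives \eqref{psi}.

For some $\epsilon>0$ independent of $x$, the metric $\tilde G=(1-\epsilon\psi)G$ lies in $\vP^l$. By \eqref{psi}, $\gamma_x$ is a geodesic of $\tilde G$, and by Lemma \ref{lem:inj} ii) it is minimizing. Thus for normal $h\in\vH$
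\begin{align*}
0\le\tilde Q_{\gamma_x}(h)&=Q_x(h)-\frac\epsilon2S(x)^2\int_0^1\nabla^2\psi(\gamma_x)[h^2]\,ds\\
&\le Q_x(h)-c\epsilon\int_0^1\frac{|x|^2}{\inp{sx}^2}|h|^2ds .
\end{align*}
Combined with the first inequality of \eqref{garding}, this gives condition b) of Lemma \ref{lem:equiv}. Hence $G\in\vU^l$. \qed

\section{Proof of Theorem \ref{thm:A} ii)}\label{sec:Aii}

\begin{lemma}\label{lem:compare}
Suppose $G,\tilde G\in\vP^2$ both satisfy \eqref{exp} with the same $\sigma>2$ and $C_\sigma$. Put
\[
\Delta_\sigma(x)=\int_0^1s^{-2/\sigma}|\tilde q_x(s)-q_x(s)|\,ds .
\]
Then $|\nabla^2u(x)|\le C\Delta_\sigma(x)$, and $|\tilde\Phi_x(t)-\Phi_x(t)|\le C_t\Delta_\sigma(x)$ for $0<t\le1$. The constants depend on the metrics only through $C_\sigma$, $a$ and upper bounds for $\|G\|_2$ and $\|\tilde G\|_2$.
\end{lemma}

\begin{proof}
For $J=\Phi_xv$ we have $|J|/s+|\dot J|\le Cs^{-1/\sigma}|v|$. By \eqref{minform},
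\[
\nabla^2u(x)[v^2]\le\tilde Q_x(J)-Q_x(J)\le C\Delta_\sigma(x)|v|^2 .
\]
Exchanging the metrics gives the first bound.

On $[t,1]$, the coefficients of the linear systems for $(J,\pi)$ and $(\tilde J,\tilde\pi)$ are bounded by $C_t$ and differ by at most $C_t|\tilde q_x-q_x|$. The data at $s=1$ are $(v,\nabla^2F(x)v)$ and $(v,\nabla^2\tilde F(x)v)$. Gronwall's inequality gives the second bound.
\end{proof}

Let $G,k,\theta$ be as in the theorem. Fix a non-integer $\sigma$ with $\max(2,k+\theta)<\sigma<\rho(G)$, and put $\lambda=1-1/\sigma$.

\step{Step I.} By Lemmas \ref{lem:open} and \ref{lem:equiv}, all $\tilde G$ with small $\eta_2$ satisfy \eqref{exp} with a common exponent $\sigma_0>2$ and a common constant. By \eqref{qclose} and the boundedness of the forms, $\sup_x\Delta_{\sigma_0}(x)\to0$ as $\eta_2\to0$. Hence
\begin{equation}\label{qual}
\|\nabla^2u\|_\infty\to0\quad\text{as }\eta_2\to0 .
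\end{equation}
Since $\sigma<\rho(G)$, there is $t\in(0,1)$ with $\sup_x|\Phi_x(t)|<t^\lambda$. By Lemma \ref{lem:compare} the same inequality holds for $\tilde\Phi$ when $\eta_2$ is small. Iterating it by means of \eqref{cocycle}, we obtain uniformly in $\tilde G$
\begin{equation}\label{both}
|\Phi_x(s)|+|\tilde\Phi_x(s)|\le Cs^\lambda .
\end{equation}
Now \eqref{Fbound} gives
\begin{equation}\label{symb}
|\nabla^jF|+|\nabla^j\tilde F|\le C|x|^{2-j}\quad\text{for }j\le\max(k,2).
\end{equation}
This settles the case $k=l$, in which $\theta=0$. From now on $k\le l-1$.

\step{Step II.} Subtracting the two eikonal equations gives
\[
Y\cdot\nabla u-u=f:=-\tfrac12\nabla uA\nabla u-\tfrac12\nabla\tilde FB\nabla\tilde F .
\]
Hence $u(x)=\int_0^1s^{-2}f(\gamma_x(s))\,ds$. Put $n=\sup_{x\ne0}|\nabla u(x)|/|x|$, so that $n\le\|\nabla^2u\|_\infty$. Then
\[
|\nabla f(y)|\le C\big(n\|\nabla^2u\|_\infty+\eta_1\big)|y| .
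\]
Differentiating the integral and using \eqref{both}, we find $n\le C(n\|\nabla^2u\|_\infty+\eta_1)$. By \eqref{qual}, for small $\eta_2$,
\begin{equation}\label{first}
|\nabla u(x)|+|\tilde Y(x)-Y(x)|\le C\eta_1|x| .
\end{equation}
Together with \eqref{zero} and \eqref{FtoS}, this proves the theorem for $k\le1$.

\step{Step III.} Fix $s$. The curve $t\mapsto\gamma_{\tg_x(t)}(s/t)$, $s\le t\le1$, joins $\tg_x(s)$ to $\gamma_x(s)$. By \eqref{flow} and \eqref{cocycle}, its velocity is $t^{-1}\Phi_y(s/t)(\tilde Y-Y)(y)$ with $y=\tg_x(t)$. This is bounded by $C\eta_1(s/t)^\lambda|x|$. We integrate in $t$, and use \eqref{flow} and \eqref{first} for the velocities, to obtain
\begin{equation}\label{geoddiff}
|\tg_x(s)-\gamma_x(s)|+s|\dot{\tg}_x(s)-\dot\gamma_x(s)|\le C\eta_1s^\lambda|x| .
\end{equation}

\step{Step IV.} Put $m_j(s)=\min(1,\eta_js^{-1/\sigma})$. We prove by induction that
\begin{equation}\label{induct}
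|x|^{j-2}|\nabla^ju(x)|\le C\int_0^1s^{-j/\sigma}m_j(s)\,ds\quad\text{for }2\le j\le k .
\end{equation}
For $j<k$ the right side is at most $C\eta_j$, because $j+1<\sigma$. For $j=k$ it is at most $C\eta_k^\theta$, because $m_k\le\eta_k^\theta s^{-\theta/\sigma}$ and $k+\theta<\sigma$. So \eqref{induct} and \eqref{FtoS} complete the proof.

For $j=2$, \eqref{qdiff} and \eqref{geoddiff} give $|\tilde q_x-q_x|\le Cm_2$, and Lemma \ref{lem:compare} applies.

Let $3\le j\le k$. By \eqref{symb} and the induction hypothesis, $|D^2Y(y)|\le C/|y|$ and $|D\tilde Y-DY|\le C\eta_2$. With \eqref{geoddiff} this gives $|D\tilde Y(\tg_x)-DY(\gamma_x)|\le Cm_2$. Variation of constants in \eqref{cocycle} yields
\[
|\tilde\Phi_x(s)-\Phi_x(s)|\le C\int_s^1(s/t)^\lambda\,\eta_2t^{-1/\sigma}\,t^\lambda\,\frac{dt}t\le C\eta_2s^{\lambda-1/\sigma}.
\]
In view of \eqref{both}, the left side is therefore at most $Cs^\lambda m_2(s)$.

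Let $Z_j$ and $\tilde Z_j$ be the tensors of Lemma \ref{lem:transport} for $F$ and $\tilde F$. They contain derivatives of these functions of order at most $j-1$, and of the metrics of order at most $j$. By \eqref{symb}, the induction hypothesis and $j+1\le l$,
\[
|Z_j|+|\tilde Z_j|+|y|\,|\nabla Z_j|\le C|y|^{2-j},\qquad|\tilde Z_j-Z_j|\le C\eta_j|y|^{2-j}.
\]
Hence $|\tilde Z_j(\tg_x(s))-Z_j(\gamma_x(s))|\le C(s|x|)^{2-j}m_j(s)$. Subtracting the two formulas \eqref{rep} now gives \eqref{induct}. \qed

\section{Proof of Theorem \ref{thm:B}}\label{sec:B}

Since $Gx=x$, every path obeys $\dot yG\dot y\ge(\frac d{ds}|y|)^2$, with equality for radial paths. Hence $F=|x|^2/2$. In Steps I--III the constants depend only on $d$, $a$ and $\|G\|_2$.

We work on the set $\tilde\Omega$ of Lemma \ref{lem:inj}. There $u=\tilde F-|x|^2/2$ satisfies the hypotheses of Lemma \ref{lem:transport} for the metric $\tilde G$, with $W=\frac12(x+p)\tilde A(x+p)-\frac12|x|^2$. Because $Ax=x$,
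\begin{equation}\label{N}
W=x\cdot p+N,\qquad N=\tfrac12p\tilde Ap+xBp+\tfrac12xBx .
\end{equation}
Each term of $N$ is quadratic in $p$ or contains the small factor $B$. This is why no convexity is needed.

\step{Step I.} By \eqref{zero} and Lemma \ref{lem:super}, every minimizer $\tg$ ending at any $x\ne0$ satisfies
\begin{equation}\label{outgoing}
|\tilde G(x)\dot{\tg}(1)-x|\le C\sqrt{\eta_0}\,|x| .
\end{equation}
In particular $|\nabla u|^2\le C\eta_0|x|^2$ on $\tilde\Omega$. At $p=\nabla u$ we therefore have $|N_x|\le C\eta_1|x|$ and $|N_{xx}|\le C\eta_2$. The first equation in \eqref{riccati} reads $(\nabla u)'=-N_x$. Integrating it from $s=0$ gives
\[
|\nabla u(x)|\le C\eta_1|x| ,
\]
and consequently $|N_{xp}|\le C\eta_1$.

\step{Step II.} For $M=\nabla^2u(\tg_x(s))$, the second equation in \eqref{riccati} reads
\[
\tfrac d{ds}(sM)=-N_{xx}-N_{xp}M-MN_{px}-M\tilde AM .
\]
At $s=0$ we have $M=\tilde G(0)-G(0)$. So the continuous function $m(t)=\max_{[0,t]}|M|$ satisfies, for some $C_1$,
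\[
m(0)\le C_1\eta_2,\qquad m(t)\le C_1\big(\eta_2+m(t)^2\big).
\]
If $4C_1^2\eta_2<1$, then $m$ cannot take the value $2C_1\eta_2$. Since $D\tilde Y=I+N_{px}+\tilde AM$, we conclude that on $\tilde\Omega$
\begin{equation}\label{DY}
|\nabla^2u|\le2C_1\eta_2,\qquad|D\tilde Y-I|\le C_2\eta_2 .
\end{equation}

\step{Step III.} Suppose $\tilde R<\infty$. Along a minimizer of length $\tilde R$, a Jacobi field with $J(0)=0$ solves $s\dot J=D\tilde YJ$ on $(0,1)$. By \eqref{DY} it can vanish at $s=1$ only if it is zero. Opposite final velocities are excluded by \eqref{outgoing}. This contradicts Lemma \ref{lem:inj} iii), so $\tilde G\in\vP^l$.

By \eqref{DY} we have $s\frac d{ds}|J|^2\ge2(1-C_2\eta_2)|J|^2$ for $J=\tilde\Phi_xv$, and therefore
\begin{equation}\label{nearone}
|\tilde\Phi_x(s)|\le s^{1-C_2\eta_2}.
\end{equation}
Take $\epsilon_0\le1/(4C_2)$. Then $\tilde G\in\vU^l$ by Lemma \ref{lem:equiv}.

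\step{Step IV.} We have shown that $|\nabla^ju|\le C\eta_j|x|^{2-j}$ for $j\le2$. Let $3\le k\le l$ and $k\eta_2\le\epsilon_0$, and assume this bound for all $j<k$.

The term $x\cdot p$ in \eqref{N} does not contribute to $Z_k$. At $p=\nabla u$ we have $|\nabla_x^kN|\le C\eta_k|x|^{2-k}$ and $|\nabla_x^i\nabla_p^nN|\le C|x|^{2-n-i}$. Every term \eqref{terms} contains at least one factor $\nabla^ju$ with $j<k$. Thus $|Z_k|\le C\eta_k|x|^{2-k}$. By \eqref{rep} and \eqref{nearone},
\[
|\nabla^ku(x)|\le C\eta_k|x|^{2-k}\int_0^1s^{-kC_2\eta_2}ds\le C\eta_k|x|^{2-k}.
\]
Finally \eqref{FtoS} gives \eqref{linear}. \qed

\section{Examples}\label{sec:ex}

We write $x=(x_1,x')$ and $r=|x|$, and we let $e_1,\dots,e_d$ be the standard basis.

\subsection{An attracting direction: proof of Theorem \ref{thm:C} i)}

Fix a smooth function $\omega$ on $[0,\infty)$ with $\omega=0$ on $[0,2]$, $0\le\omega\le5/4$, $r|\omega'|\le1/4$, and $\omega=1+1/\ln r$ for large $r$. The logarithm serves to cover the endpoint $k+\theta=\rho$. Put $\lambda=1-1/\rho$ and
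\[
F_0=\frac{|x|^2}2-\frac{\omega(r)}{2\rho}|x'|^2,\qquad K_0=\frac{|\nabla F_0|^2}{2F_0},\qquad G_0=K_0I .
\]
Then
\begin{equation}\label{grad}
\nabla F_0=\big((1+\beta)x_1,\ (1+\beta-\omega/\rho)x'\big),\qquad\beta=-\frac{\omega'(r)|x'|^2}{2\rho r},\quad|\beta|\le\frac1{16}.
\end{equation}
So $x\cdot\nabla F_0\ge\frac5{16}|x|^2$, $G_0\in\bigcap_l\vM^l$, and $\|G_0-I\|_j\le C_j/\rho$.

The function $S_0=\sqrt{2F_0}$ solves the eikonal equation for $G_0$, and all its gradient lines emanate from $0$. It is therefore the distance function. Thus $G_0\in\vP^l$ and $Y_0=\nabla F_0/K_0$. Also $[S_0]_k<\infty$ for all $k$.

\step{Step I.} Along a geodesic of $G_0$, a normal Jacobi field with $J(0)=0$ is orthogonal to $\nabla F_0$. So \eqref{cocycle} gives
\[
s\tfrac d{ds}|J|^2=2K_0^{-1}\nabla^2F_0[J^2].
\]
As $r\to\infty$ we have $\nabla^2F_0\to\operatorname{diag}(1,\lambda,\dots,\lambda)$ and $\limsup K_0\le1$. Tangential fields are $O(s)$. Hence $G_0$ satisfies
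\begin{equation}\label{limsup}
\limsup_{|x|\to\infty}|\Phi_x(t)|\le Ct^\lambda\quad\text{for }0<t\le1 .
\end{equation}

Any metric in $\vP^2$ satisfying \eqref{limsup} has index at least $\rho$. Indeed, given $\lambda'<\lambda$, there are $t<1$ and $r_0$ with $|\Phi_x(t)|\le t^{\lambda'}$ for $|x|\ge r_0$. Iterate this by \eqref{cocycle} until the geodesic enters the ball of radius $r_0$, and then use \eqref{local}. This gives $|\Phi_x(s)|\le Cs^{\lambda'}$. In particular $G_0\in\vU^l$ for all $l$.

\step{Step II.} Fix a smooth $\psi$ with $0\le\psi\le1$ and $\psi(e_1+e_2)=1$, supported in the ball of radius $1/4$ about $e_1+e_2$. Put
\[
G=(1-\epsilon\psi)G_0,\qquad0<\epsilon\le1/\rho .
\]
Then $\|G-I\|_j\le C_j/\rho$. By Lemma \ref{lem:open} we can fix $\epsilon$ so that $G\in\bigcap_l\vU^l$.

By \eqref{size}, a minimizer for either metric has bounded length inside the support of $\psi$. So $S-S_0$ is bounded, and Lemma \ref{lem:super} gives $Y-Y_0=O(r^{1/2})$ at infinity. Gronwall's inequality, \eqref{qdiff} and dominated convergence show that the quantity $\Delta_\sigma(x)$ of Lemma \ref{lem:compare}, formed for the pair $G_0,G$ with a common $\sigma>2$, tends to $0$ as $|x|\to\infty$. Thus $G$ also satisfies \eqref{limsup}, and $\rho(G)\ge\rho$.

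\step{Step III.} The positive $x_1$-axis is a geodesic of $G_0$ that misses the support of $\psi$. The $G_0$-geodesics to points near $re_1$ also miss it, so they are geodesics of $G$. Hence
\begin{equation}\label{agree}
S=S_0\quad\text{near each point }re_1,\ r>0 .
\end{equation}

Let $\Gamma$ be the part beyond $e_1+e_2$ of the gradient line of $F_0$ through that point. It lies in the $(x_1,x_2)$-plane. Using the gradient line as a competitor for $G$, we get
\begin{equation}\label{gap}
S\le S_0-c\quad\text{on }\Gamma
\end{equation}
for some $c>0$. By \eqref{grad}, $x_2/x_1$ is nonincreasing on $\Gamma$. Since $\beta=O((\ln r)^{-2})$, for large $x_1$
\[
\frac{d\ln(x_2/x_1)}{d\ln x_1}=-\frac{\omega}{\rho(1+\beta)}\le-\frac1\rho\Big(1+\frac1{2\ln x_1}\Big).
\]
Hence $x_2=o(x_1^\lambda)$ on $\Gamma$.

\step{Re a).} Apply Taylor's formula on the segment from $x_1e_1$ to $x\in\Gamma$. By \eqref{agree} and \eqref{gap}, at some point of the segment $|\partial_2^k(S-S_0)|\ge cx_2^{-k}$. So $r^{k\lambda}\partial_2^k(S-S_0)$ is unbounded at infinity. For $k\ge\rho$ the function $r^{k\lambda}\partial_2^kS_0$ is bounded there, and a) follows. By Proposition \ref{prop} ii), this also shows that $\rho(G)=\rho$.

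\step{Re b).} Let $O_\phi$ be the rotation by $\phi$ in the $(x_1,x_2)$-plane, and let $\tilde G=G\circ O_\phi$. Then $\|\tilde G-G\|_j\le C_j|\phi|$ for all $j$, and $\tilde S=S\circ O_\phi$. Put
\[
g_r(\phi)=r^{-1}(S-S_0)(rO_\phi e_1).
\]
If \eqref{holder} held near $G$, we would have $|g_r^{(k)}(\phi)-g_r^{(k)}(0)|\le C\phi^\theta$ for small $\phi>0$, uniformly in $r$. By \eqref{agree} this gives $|g_r(\phi)|\le C\phi^{k+\theta}$. But $\Gamma$ meets the sphere of radius $r$ at an angle $\phi_r=o(r^{-1/\rho})$ from the axis, and $|g_r(\phi_r)|\ge c/r$ by \eqref{gap}. This is a contradiction when $k+\theta\ge\rho$. \qed

\begin{remark}\label{rem:all}
The threshold $\epsilon_0/k$ has the correct order at every $G_*\in\bigcap_l\vO_1^l$, even for conformal perturbations. To see this, repeat the construction with $G_0=K_0G_*$ and $K_0=\nabla F_0G_*^{-1}\nabla F_0/(2F_0)$. Then $\|G-G_*\|_j\le C_j/\rho$, and for large $\rho$ Theorem \ref{thm:B} gives $G_0,G\in\vU^l$.

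Put $z=|x'|^2/r^2$. Along the vector field $G_*^{-1}\nabla F_0$, the derivative $\dot r=\partial_rF_0$ is comparable to $r$, and
\[
\dot z=-\frac{\omega r^2}{2\rho}\nabla zG_*^{-1}\nabla z\le-\frac{c\,\omega}\rho z(1-z).
\]
Hence $|x'|=O(r^{1-c'/\rho})$ on $\Gamma$, with $c'>0$ independent of $\rho$. The argument for a) shows that $r^{k-1}\nabla^kS$ is unbounded at infinity for $k>\rho/c'$.
\end{remark}

\subsection{Thin layers: proof of Theorem \ref{thm:C} ii)}

We concentrate the derivatives of order $l$ in thin layers that geodesics from $0$ cross quickly. A small perturbation then steers one geodesic along a layer.

Take $w\in C_c^\infty(-1,1)$ with $w(t)=t^l$ near $0$. Take $0\le\chi\in C_c^\infty(\{|x-2e_1|<1\})$ with $\chi=1$ for $|x-2e_1|\le1/2$. With $r_n=32^n$ put
\[
G=KI,\qquad K(x)=1-40\sum_{n\ge n_0}4^{-ln}\chi(x/r_n)\,w\big(4^n(x_2/r_n-2^{-n})\big).
\]
Here $n_0$ is large, and the constants below do not depend on it. The support $T_n$ of the $n$th term satisfies
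\[
T_n\subset\{x_1>r_n,\ \ r<3r_n,\ \ |x_2-2^{-n}r_n|<4^{-n}r_n\}.
\]
On $T_n$ we have $r^j|\nabla^j(K-1)|\le C4^{(j-l)n}$ for $j\le l$. So $G\in\vM^l$, $\|G\|_l\le C$ and $\|G-I\|_{l-1}\le C4^{-n_0}$.

\step{Step I.} We show that $G\in\vU^l$. We have $|K-1|\le C\min(16^{-n_0},r^{-4/5})$. Integrating in the radial variable gives the same bound for $|S/r-1|$. By Lemma \ref{lem:super} with $F_*=r^2/2$, every nonconstant minimizer obeys
\begin{equation}\label{radial}
|s\dot\gamma-\gamma|\le C\min\big(4^{-n_0},|\gamma|^{-2/5}\big)|\gamma| .
\end{equation}
In particular $|\gamma|$ is increasing. While $r_n\le|\gamma|\le3r_n$ and $\gamma_2\ge2^{-n-1}r_n$, we have
\[
s\dot\gamma_2\ge\gamma_2-C4^{-n}r_n\ge2^{-n-2}r_n .
\]
So $\gamma$ crosses the $n$th layer at most once, and
\begin{equation}\label{time}
\int_{\{s:\,\gamma(s)\in T_n\}}\frac{ds}s\le\frac{2\cdot4^{-n}}{2^{-n-2}}=2^{3-n}.
\end{equation}
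In $Q_\gamma$ we estimate the term with $\nabla K$ by Hardy's inequality. For the term with $\nabla^2K$ we use \eqref{time} and $|h(s)|^2\le s\|h\|^2$. This gives $Q_\gamma(h)\ge(1-C2^{-n_0})\|h\|^2$ on $\vH$. By \eqref{radial} and Lemma \ref{lem:inj} iii), $G\in\vU^l$.

\step{Step II.} Take $\zeta\in C_c^\infty(\{r<1\})$ with $\zeta=1$ for $r\le1/2$. For $n\ge n_0$ put
\[
\Theta_n(x)=x+2^{-n}r_n\zeta(x/r_n)e_2,\qquad G_n=G+D\Theta_n^TD\Theta_n-I .
\]
Then $\Theta_n$ is a diffeomorphism, and $\|G_n-G\|_j\le C_j2^{-n}$ for all $j$. Consider the curve
\[
\Gamma_n(t)=\Theta_n^{-1}(te_1+2^{-n}r_ne_2),\qquad0\le t\le3r_n .
\]
It starts at $0$ and coincides with the $x_1$-axis inside the ball of radius $r_n/2$. So it misses $T_m$ for $m\ne n$. Near its points outside $T_n$, the metric $G_n$ is the pullback of the Euclidean metric by $\Theta_n$. Near $T_n$ we have $G_n=KI$, and the curve is a straight line on which $K=1$ and $\nabla K=0$. Thus $\Gamma_n$ is a unit speed geodesic of $G_n$.

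\step{Re a).} Let $l=2$. For $|t-2r_n|\le r_n/4$ we have $\partial_2^2K(\Gamma_n(t))=-80r_n^{-2}$. For $f$ supported in this interval, the second variation in the direction $fe_2$ is a positive multiple of
\[
\int\big(\dot f^2-40r_n^{-2}f^2\big)dt .
\]
The lowest Dirichlet eigenvalue of the interval is $4\pi^2r_n^{-2}<40r_n^{-2}$. Hence $\Gamma_n$ is not minimizing, and $G_n\notin\vP^2$ by Lemma \ref{lem:inj} ii).

\step{Re b).} Let $l\ge3$ and $\epsilon=2^{-n_0}$. We apply Section \ref{sec:B} with the unperturbed metric $I$ and with $\tilde G=G$ or $\tilde G=G_n$. In both cases $\eta_{l-1}\le C\epsilon$ and $\eta_l\le C$. For large $n_0$ we obtain $\tilde G\in\vU^l$, $[\tilde S]_l\le C$ and $|\tilde\Phi_x(s)|\le s^{1-1/(2l)}$. In particular $\rho(G)\ge2l>l+1$.

Moreover $|\nabla^ju|\le C\epsilon r^{2-j}$ for $j<l$. So \eqref{terms} and \eqref{N} give $Z_l=-\frac12r^2\nabla^lK+O(\epsilon r^{2-l})$. With $J=\tilde\Phi_xe_2$, formula \eqref{rep} becomes
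\[
\partial_2^l\tilde F(x)=\frac12\int_0^1s^{-2}|\tg_x|^2\,\nabla^lK(\tg_x)[J^l]\,ds+O(\epsilon|x|^{2-l}).
\]
For $\tilde G=G$, the integrand is $O(s^{-1/2}|x|^{2-l})$ and vanishes outside the layers. By \eqref{time}, $|\partial_2^lF(x)|\le C\epsilon|x|^{2-l}$.

For $\tilde G=G_n$ take $x=\Gamma_n(3r_n)$. Then $\tg_x(s)=\Gamma_n(3r_ns)$ and
\[
\nabla^lK(\tg_x)[J^l]=-40\,l!\,r_n^{-l}\chi(\tg_x/r_n)J_2^l .
\]
This vanishes for $s\le1/3$, and $J_2=s+O(\epsilon)$ on $[1/3,1]$ by \eqref{DY}. Hence $|\partial_2^l\tilde F(x)|\ge(c-C\epsilon)|x|^{2-l}$.

For large $n_0$, therefore, $\sup_xr^{l-2}|\partial_2^l(S_{G_n}^2-S_G^2)|$ is bounded away from zero uniformly in $n$. Since $[S_{G_n}+S_G]_l\le C$, the Leibniz rule shows that $[S_{G_n}-S_G]_l\not\to0$. \qed

\end{document}
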